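\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcsinh}{arcsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\h}{{\rm h}}

\begin{document}
\title[The Hardy number of comb domains]{Sharp bounds and an exact formula for the Hardy number of comb domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A comb domain is the complement of a sequence of vertical rays placed symmetrically about the real axis. Karafyllia characterized the combs with infinite Hardy number when the heights of the rays are bounded above and below and the rays are uniformly separated. We remove these assumptions and make the result quantitative. For every comb domain, and more generally every Steiner symmetric domain, we prove that the Hardy number satisfies $\Lambda\le\h\le\pi/(2\arcsin(1/\Lambda))$, where $\Lambda$ is the lower logarithmic growth rate of the quasi-hyperbolic length of the axis. Every pair $(\Lambda,\h)$ allowed by these inequalities comes from a comb. When the heights are dominated by the adjacent gaps and the gaps are large or slowly varying on average, we compute the Hardy number exactly. Under a summability condition we also decide whether the Riemann mapping lies in the critical Hardy space.
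\end{abstract}

\maketitle

\section{Introduction}\label{int}

The growth of a conformal mapping of the unit disk $\mathbb D$ is governed by the shape of its image, and Hardy spaces give a scale on which to measure it. For $p>0$, a holomorphic function $f$ on $\mathbb D$ lies in $H^p(\mathbb D)$ when the integrals $\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta$ are bounded for $0<r<1$. If $f$ is a Riemann mapping onto a simply connected domain $D\ne\mathbb C$, Hansen's Hardy number \cite{Han1} is
\[\h(D)=\sup\{p>0:f\in H^p(\mathbb D)\}.\]
It is known explicitly for starlike and spiral-like domains \cite{Han1,Han2}. In general it can be expressed through harmonic measure \cite{Ess,Kim} or hyperbolic distance \cite{Kar20}, but these invariants must then be estimated.

Let $\{x_n\}_{n\in\mathbb Z}$ be strictly increasing, with $x_0=0$ and $x_n\to\pm\infty$ as $n\to\pm\infty$, and let $b_n>0$. The associated comb domain is
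\begin{equation}\label{two}
D=\mathbb C\setminus\bigcup_{n\in\mathbb Z}\{x_n+iy:|y|\ge b_n\},
\end{equation}
and its one-sided version is
\begin{equation}\label{one}
C=\{\Re z>-x_1\}\setminus\bigcup_{n\ge0}\{x_n+iy:|y|\ge b_n\}.
\end{equation}
We call $b_n$ the heights and $\alpha_n=x_n-x_{n-1}$ the gaps.

Boudabra and Markowsky \cite{Bou} found a sufficient condition for the Brownian exit time from a comb to have a finite moment of a given order. The work closest to ours is that of Karafyllia \cite{Kar22}. For heights between two positive constants and $\inf\alpha_n>1$, she proved that
\begin{equation}\label{old}
\h(C)=+\infty\quad\Longleftrightarrow\quad\frac{\log\alpha_1+\dots+\log\alpha_n}{\log x_n}\to+\infty.
\end{equation}
Her estimates do not determine $\h(C)$ when it is finite. In \cite{KarR} she showed that the Hardy numbers of combs fill $[1,+\infty]$, using unbounded heights for the finite values. Recently \cite{KarB} she bounded the Hardy number of a simply connected domain by those of components of its blow-down limits. For combs with bounded heights these components are strips and half-planes, so the resulting bounds are $1$ and $+\infty$.

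Our first theorem makes no assumption on the heights or the gaps. Call a domain $D\ne\mathbb C$ containing $0$ \emph{Steiner symmetric} if $x+iy\in D$ implies $x+it\in D$ for $|t|\le|y|$. Such a domain is simply connected, and \eqref{two} and \eqref{one} are examples. On the interval $J=D\cap\mathbb R$ put $\delta(x)=\dist(x,\partial D)$, and define
\[k(x)=\left|\int_0^x\frac{dt}{\delta(t)}\right|,\qquad
\Lambda(D)=\liminf_{x\in J,\ |x|\to+\infty}\frac{k(x)}{\log|x|},\]
with $\Lambda(D)=+\infty$ if $J$ is bounded. Since $\delta(t)\le\delta(0)+|t|$, we have $\Lambda(D)\ge1$. For the comb \eqref{two} the integrand is elementary, because $\delta(t)=\min_n\sqrt{(t-x_n)^2+b_n^2}$.

\begin{theorem}\label{main}
Let $D$ be a Steiner symmetric domain, for instance an arbitrary comb domain. Then $\h(D)=+\infty$ if and only if $\Lambda(D)=+\infty$. If $\Lambda(D)<+\infty$, then
\begin{equation}\label{bounds}
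\Lambda(D)\le\h(D)\le\frac{\pi}{2\arcsin(1/\Lambda(D))}.
\end{equation}
\end{theorem}

In particular, $\h(D)\le\frac\pi2\Lambda(D)$, and $\h(D)=1$ exactly when $\Lambda(D)=1$. Nothing more can be deduced about $\h(D)$ from the value of $\Lambda(D)$.

\begin{theorem}\label{sharp}
If $1\le\Lambda<+\infty$ and $\Lambda\le h\le\pi/(2\arcsin(1/\Lambda))$, then there is a comb domain $D$ with $\Lambda(D)=\Lambda$ and $\h(D)=h$.
\end{theorem}

For bounded heights, Theorem \ref{main} gives the following extension of \eqref{old} to rays that are not separated.

\begin{corollary}\label{bdd}
Suppose that the heights of $C$ lie between two positive constants. Then $\h(C)=+\infty$ if and only if $\sum_{j=1}^n\log(1+\alpha_j)/\log x_n\to+\infty$.
\end{corollary}

We turn to the exact value. Assume that, for some $\ell\ge1$,
\begin{equation}\label{B}
\max(b_{n-1},b_n)\le\ell\alpha_n,\qquad n\ge1.
\end{equation}
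This holds under the hypotheses of \cite{Kar22} and of the main theorem of \cite{Bou}. With $\mu$ the Gr\"otzsch modulus function (see Section \ref{pre}), set
\[L_n=\mu\left(\tanh\frac{\pi b_{n-1}}{2\alpha_n}\,\tanh\frac{\pi b_n}{2\alpha_n}\right),\qquad
A_n=\sum_{j=1}^{n-1}L_j+\log\frac{\alpha_n}{b_{n-1}}.\]
We measure the oscillation of the comb by
\[V_n=\sum_{j=1}^{n-1}\varepsilon_j^2,\qquad
\varepsilon_j=\left|\frac{b_j^2}{\alpha_j^2}-\frac{b_j^2}{\alpha_{j+1}^2}\right|+\left|\frac{b_{j-1}^2}{\alpha_j^2}-\frac{b_{j+1}^2}{\alpha_{j+1}^2}\right|.\]

\begin{theorem}\label{exact}
Let $C$ satisfy \eqref{B}, and let $f$ be a Riemann mapping onto $C$. There are $c_1,c_2>0$, depending only on $\ell$, with the following properties.
\begin{enumerate}
\item[(a)] We have
\[\liminf_{n\to+\infty}\frac{A_n}{\log(1+\alpha_n)}\le\h(C)\le\liminf_{n\to+\infty}\frac{A_n+c_2V_n}{\log(1+\alpha_n)}.\]
In particular, if $V_n=o(A_n)$, then
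\begin{equation}\label{formula}
\h(C)=\liminf_{n\to+\infty}\frac{A_n}{\log(1+\alpha_n)}.
\end{equation}
\item[(b)] If all the heights are equal, the lower bound in {\rm(a)} holds with $A_n+c_1V_n$ in place of $A_n$.
\item[(c)] If $V_n$ is bounded and $p>1$, then $f\in H^p(\mathbb D)$ if and only if $\sum_n\alpha_n^pe^{-A_n}<+\infty$.
\end{enumerate}
\end{theorem}

By \eqref{B}, $V_n=O(n)$ and $\liminf A_n/n>0$. Hence \eqref{formula} holds if $\varepsilon_n\to0$ in the Ces\`aro sense, and also if $A_n/n\to+\infty$. Without the hypothesis $V_n=o(A_n)$ we obtain only bounds, and \eqref{formula} can indeed fail (Example \ref{osc}). For large gaps the elliptic integrals disappear.

\begin{corollary}\label{large}
Suppose that the heights of $C$ lie between two positive constants and that $\inf\alpha_n>0$. If $\frac1n\sum_{j=1}^n\log\alpha_j\to+\infty$, in particular if $\alpha_n\to+\infty$, then
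\[\h(C)=1+2\liminf_{n\to+\infty}\frac{\log\alpha_1+\dots+\log\alpha_{n-1}}{\log(1+\alpha_n)}.\]
If $b_n=1$ for all $n$ and $\sum\alpha_n^{-2}<+\infty$, then for $p>1$
\[f\in H^p(\mathbb D)\quad\Longleftrightarrow\quad\sum_{n=1}^\infty\Big(\frac\pi4\Big)^{2n}\frac{\alpha_n^{p-1}}{(\alpha_1\cdots\alpha_{n-1})^2}<+\infty.\]
\end{corollary}

It was shown in \cite{Kar22} that $\h(C)$ is finite when $\alpha_n$ is comparable to $e^{e^n}$. Its value is $(e+1)/(e-1)$, as the next result shows.

\begin{corollary}\label{double}
Let $b_n=1$ and $q>1$. If $\alpha_n$ is comparable to $e^{q^n}$, then $\h(C)=(q+1)/(q-1)$. If $\alpha_n=ce^{q^n}$, then $f\in H^{\h(C)}(\mathbb D)$ if and only if $c>\pi/4$.
\end{corollary}

\begin{remark}
By Burkholder's theorem \cite{Bur}, $f\in H^p(\mathbb D)$ if and only if the Brownian exit time from $f(\mathbb D)$ has a finite moment of order $p/2$. Thus Theorem \ref{main} identifies all the combs whose exit time has finite moments of every order.
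\end{remark}

Section \ref{pre} collects the known facts that we use. Theorem \ref{main} is proved in Section \ref{condition} and Theorem \ref{exact} in Section \ref{form}. Section \ref{cons} contains the corollaries, two examples and the proof of Theorem \ref{sharp}.

\section{Preliminary results}\label{pre}

\subsection{Hyperbolic distance}
We write $\lambda_D$ and $d_D$ for the hyperbolic density and distance, normalized by $\lambda_{\mathbb D}(0)=2$; see \cite{Bea}. The density decreases when the domain grows. In the strip $S=\{|\Im w|<\pi/2\}$,
\begin{equation}\label{strip}
\lambda_S(s+it)=\frac1{\cos t},\qquad\cosh d_S(0,s+it)=\frac{\cosh s}{\cos t}.
\end{equation}
If simply connected domains $D_j$ converge to $\Omega\ne\mathbb C$ in the sense of kernels with respect to $z_0\in\Omega$, then $\lambda_{D_j}(z_0)\to\lambda_\Omega(z_0)$ and $\dist(z_0,\partial D_j)\to\dist(z_0,\partial\Omega)$; see \cite[Section 1.4]{Pom}.

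\subsection{Steiner symmetric domains}
For such a domain $D$, let $g:S\to D$ be the conformal mapping with $g(0)=0$ and $g'(0)>0$. Put $\varphi=g^{-1}$ and $f(\zeta)=g(\log\frac{1+\zeta}{1-\zeta})$. By symmetry, $g$ maps $\mathbb R$ increasingly onto $J$ and the upper half of $S$ onto the upper half of $D$. Hence $d_D(a,b)=\varphi(b)-\varphi(a)=\int_a^b\lambda_D(x)\,dx$ for $a<b$ in $J$. Moreover,
\begin{equation}\label{dens}
\frac1{\delta(x)}\le\lambda_D(x)\le\frac2{\delta(x)},\qquad x\in J.
\end{equation}
The upper bound comes from the inscribed disk. For the lower bound, let $a+ic$ be a boundary point nearest to $x$. If $c\ne0$, then $D$ lies in the image of $S$ under $a+|c|\sinh w$, whose density at $x$ is $((x-a)^2+c^2)^{-1/2}$. If $c=0$, then $D$ lies in a half-plane whose density at $x$ is $1/|x-a|$.

We need the following result of Hengartner and Schober \cite{HS}.

\begin{theorem}\label{hs}
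Let $f$ map $\mathbb D$ conformally onto a domain that meets every vertical line in a connected or empty set. Suppose that $\Re f$ tends to its supremum along a sequence converging to $1$, and to its infimum along a sequence converging to $-1$. Then $\Re\{(1-\zeta^2)f'(\zeta)\}\ge0$ in $\mathbb D$.
\end{theorem}

Our $f$ satisfies these hypotheses with real sequences. Since $(1-\zeta^2)f'(\zeta)=2g'(w)$ and $g'(0)>0$, we get $\Re g'>0$ in $S$.

\subsection{Hardy spaces and the maximum modulus}
The next theorem is due to Hardy and Littlewood, Pommerenke and Prawitz; see \cite{BGP}.

\begin{theorem}\label{praw}
Let $p>0$. A univalent function $f$ on $\mathbb D$ belongs to $H^p(\mathbb D)$ if and only if $\int_0^1\max_{|\zeta|=r}|f(\zeta)|^p\,dr<+\infty$.
\end{theorem}

Put $N(R)=\max\{|z|:d_D(0,z)\le R\}$. With $r=\tanh(R/2)$, the condition becomes
\begin{equation}\label{N}
\int_0^\infty N(R)^pe^{-R}\,dR<+\infty.
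\end{equation}

\subsection{The Gr\"otzsch function}
For $0<\kappa<1$ let
\[F(\zeta,\kappa)=\int_0^\zeta\frac{du}{\sqrt{(1-u^2)(1-\kappa^2u^2)}},\quad
\mathcal K=F(1,\kappa),\quad\mathcal K'=F(1,\sqrt{1-\kappa^2}).\]
Then $F(\cdot,\kappa)$ maps the fourth quadrant conformally onto the rectangle $(0,\mathcal K)\times(-\mathcal K',0)$, and $0,1,1/\kappa,\infty$ correspond to the vertices. The function $\mu(\kappa)=\pi\mathcal K'/(2\mathcal K)$ is positive and strictly decreasing, and
\begin{equation}\label{mu}
\mu(\kappa)=\log(4/\kappa)+O(\kappa^2),\qquad\kappa\to0;
\end{equation}
see \cite{AVV}.

\section{A necessary and sufficient condition}\label{condition}

Throughout this section $D$ is Steiner symmetric. The first lemma shows that only the real axis matters.

\begin{lemma}\label{axis}
We have
\begin{equation}\label{hax}
\h(D)=\liminf_{x\in J,\ |x|\to+\infty}\frac{d_D(0,x)}{\log|x|},
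\end{equation}
the right side being $+\infty$ if $J$ is bounded. For $p\ge1$,
\begin{equation}\label{pax}
f\in H^p(\mathbb D)\quad\Longleftrightarrow\quad\int_J\delta(x)^{p-1}e^{-d_D(0,x)}\,dx<+\infty.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Re g'>0$, the Schwarz--Pick lemma gives $|g''(s+it)|\le|g'(s+it)|/\cos t$. Integrating vertically and along $\mathbb R$, we obtain
\[|g'(s+it)|\le\frac{2g'(s)}{\cos t},\qquad g'(s)\le e\,g'(\sigma)\quad\text{if }|s-\sigma|\le1.\]
If $d_S(0,s+it)\le R$, then $|s|\le R$ and $1/\cos t\le2e^{R-|s|}$ by \eqref{strip}. Hence
\[|g(s+it)|\le|g(s)|+2g'(s)\log\frac2{\cos t}\le|g(s)|+2g'(s)(R-|s|+2).\]
Put $\gamma(\sigma)=g'(\sigma)+g'(-\sigma)$. Then $|g(s)|\le\int_0^R\gamma$ and $g'(s)\le e\int_{|s|}^{|s|+1}\gamma$, so
\begin{equation}\label{up}
N(R)\le7\int_0^{R+1}\gamma(\sigma)(R+3-\sigma)\,d\sigma.
\end{equation}
In the other direction, $g'(s)=1/\lambda_D(g(s))$, so \eqref{dens} gives
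\begin{equation}\label{down}
\tfrac12\delta(g(s))\le g'(s)\le\delta(g(s))\le\delta(0)+|g(s)|\le\delta(0)+N(|s|).
\end{equation}

Let $h^*$ be the right side of \eqref{hax}. If $p<p'<h^*$, then $|g(s)|=O(e^{|s|/p'})$. By \eqref{down} and \eqref{up}, $N(R)=O(e^{R/p'})$, so \eqref{N} holds. If $p>h^*$, then $|x|^pe^{-d_D(0,x)}$ is unbounded on $J$. This quantity is at most $\int_{d_D(0,x)}^\infty N(R)^pe^{-R}\,dR$, so \eqref{N} fails. This proves \eqref{hax}.

Let $p\ge1$. By \eqref{up}, $N(R)e^{-R/p}$ is bounded by the convolution of $\gamma(\sigma)e^{-\sigma/p}\mathbf 1_{\{\sigma\ge0\}}$ with the integrable function $7(u+3)e^{-u/p}\mathbf 1_{\{u\ge-1\}}$. Young's inequality and \eqref{down} show that \eqref{N} is equivalent to $\int_{\mathbb R}g'(s)^pe^{-|s|}\,ds<+\infty$. The substitution $x=g(s)$ and \eqref{down} now give \eqref{pax}.
\end{proof}

The upper bound in \eqref{dens} is too crude for \eqref{bounds}. We replace it by a length--area estimate for the envelopes of the disks $\{|z-x|<t\delta(x)\}$. The method is that of Ahlfors' distortion inequalities. A variant of Ahlfors' theorem along the medial axis, which is in the same spirit, is due to Feiszli \cite{Fei}.

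\begin{lemma}\label{env}
Let $a<b$ be points of $J$, and put $k=\int_a^bdx/\delta(x)$ and $m=\log(\delta(b)/\delta(a))$. For $0<\tau<1$,
\[d_D(a,b)\le\frac\pi2\left(\int_0^\tau\frac{dt}{\sqrt{k^2-t^2m^2}+\pi}\right)^{-1}+2\log\frac{1+\tau}{1-\tau}.\]
\end{lemma}

\begin{proof}
Extend $\delta$ by zero to $\mathbb R$. It is $1$-Lipschitz, so $|m|\le k$. The function
\[\delta(x)^2-x^2=\inf_{\zeta\notin D}(|\zeta|^2-2x\Re\zeta)\]
is concave. Let $r=(\delta^2*\psi)^{1/2}$, where $\psi$ is a smooth even probability density supported in $[-\epsilon,\epsilon]$. Then $(r^2)''\le2$, and Minkowski's inequality shows that $r$ is $1$-Lipschitz and $|r-\delta|\le\epsilon$. For small $\epsilon$, the function $r$ is smooth and positive on $[a,b]$, and $\tau':=\tau\max_{[a,b]}(r/\delta)<1$.

For $a\le x\le b$ and $0<t<\tau$ define
\[\vartheta(x,t)=\arccos(-tr'(x))\in(0,\pi),\qquad Z(x,t)=x+tr(x)e^{i\vartheta(x,t)}.\]
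The point $Z=Z(x,t)$ lies in the upper half of $D$. The function $\xi\mapsto t^2r(\xi)^2-|Z-\xi|^2$ is strictly concave on $[a,b]$, and it vanishes together with its derivative at $\xi=x$. Thus $t$ is the minimum of $|Z-\xi|/r(\xi)$ on $[a,b]$, and $x$ is the only point where it is attained. So $(x,t)\mapsto Z$ is injective.

Put $W=\sin\vartheta-tr\vartheta_x$. Since $tr'=-\cos\vartheta$,
\[Z_x=-ie^{i\vartheta}W,\qquad Z_t=re^{i\vartheta}(1+it\vartheta_t).\]
From $\Re Z=x-t^2rr'$ we get $W\sin\vartheta=1-t^2(r^2)''/2>0$. Therefore $|Z_x|=W$, and the Jacobian of $Z$ is $rW$. Define $k_r$ and $m_r$ like $k$ and $m$, with $r$ in place of $\delta$. Then
\begin{align*}
P(t):=\int_a^b\frac Wr\,dx&=\int_a^b\frac{\sqrt{1-t^2r'^2}}r\,dx-t\big(\vartheta(b,t)-\vartheta(a,t)\big)\\
&\le\sqrt{k_r^2-t^2m_r^2}+\pi,
\end{align*}
by the triangle inequality for the integral of $(\sqrt{1-t^2r'^2}+itr')/r$.

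Let $\rho=\log\frac{1+\tau'}{1-\tau'}$. Comparison with the inscribed disk gives $d_D(x,Z(x,t))\le\rho$. Since $\lambda_S\ge1$, it follows that $|\varphi(Z(x,t))-\varphi(x)|\le\rho$. Suppose that $T=d_D(a,b)-2\rho>0$. Then each curve $\varphi(Z(\cdot,t))$ crosses the rectangle
\[\mathcal R=(\varphi(a)+\rho,\varphi(b)-\rho)\times(0,\pi/2)\]
from left to right. By the Cauchy--Schwarz inequality,
\[T^2\le P(t)\int_a^b\mathbf 1_{\mathcal R}(\varphi(Z))\,|\varphi'(Z)|^2\,rW\,dx.\]
Divide by $P(t)$ and integrate in $t$. Since $\varphi\circ Z$ is injective, the right side becomes at most the area $\pi T/2$ of $\mathcal R$. Hence $T\le\frac\pi2(\int_0^\tau dt/P(t))^{-1}$, which is also true if $T\le0$. Insert the bound for $P(t)$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Lambda=\Lambda(D)$. By \eqref{dens} and \eqref{hax}, $\h(D)\ge\Lambda$. It remains to prove the upper bound in \eqref{bounds} when $\Lambda<+\infty$. After reflecting $D$ if necessary, choose $y_j\to+\infty$ with $k(y_j)/\log y_j\to\Lambda$. Let $\xi_j$ maximize $\delta$ on $[y_j/2,y_j]$. Then
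\[\frac{y_j}{2k(y_j)}\le\delta(\xi_j)\le\delta(0)+y_j,\]
so $m_j=\log(\delta(\xi_j)/\delta(0))$ satisfies $m_j/\log\xi_j\to1$. Also $k(\xi_j)/\log\xi_j\to\Lambda$, by the definition of $\Lambda$ and the inequality $k(\xi_j)\le k(y_j)$. For fixed $\tau<1$ we therefore have
\[\log\xi_j\int_0^\tau\frac{dt}{\sqrt{k(\xi_j)^2-t^2m_j^2}+\pi}\longrightarrow\int_0^\tau\frac{dt}{\sqrt{\Lambda^2-t^2}}=\arcsin\frac\tau\Lambda.\]
Lemma \ref{env} on $[0,\xi_j]$ and \eqref{hax} give $\h(D)\le\pi/(2\arcsin(\tau/\Lambda))$. Let $\tau\to1$.
\end{proof}

\section{An exact formula}\label{form}

In this section $C$ satisfies \eqref{B}, $d_n=d_C(0,x_n)$, and $M$ denotes positive constants depending only on $\ell$. We compare $d_n$ with a sum of moduli of quadrilaterals. Such comparisons are classical in the angular derivative problem, where combs also occur \cite{RW,Jen}, and the first inequality below is a form of the serial rule. What we need in addition is the size of the error.

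\begin{lemma}\label{cells}
There are $c_1,c_2>0$, depending only on $\ell$, such that for $n\ge1$
\[-M\le d_n-\sum_{j=1}^nL_j\le c_2V_n+M.\]
If all the heights are equal, the left side may be replaced by $c_1V_n-M$.
\end{lemma}

\begin{proof}
Put $Q_j=(x_{j-1},x_j)\times(0,+\infty)$ and $\Gamma_j=\{x_j+iy:0<y<b_j\}$. Let
\[U=\{z\in C:0<\Re z<x_n,\ \Im z>0\},\]
which is the union of $Q_1,\dots,Q_n$ and $\Gamma_1,\dots,\Gamma_{n-1}$. Write $E_j(u)=\iint_{Q_j}|\nabla u|^2$. The function $v=\Im\varphi$ vanishes on $J$. By Carath\'eodory's continuity theorem \cite[Section 2.2]{Pom}, it tends to $\pi/2$ on the upper rays and to $-\pi/2$ on the lower rays.

\smallskip
\emph{Step 1: The image of $U$.} Let $\sinh\sigma_0=1/(2\ell)$ and
\[\chi_j(\sigma+i\vartheta)=x_j+b_j\sinh(\sigma+i\vartheta),\qquad|\sigma|<\sigma_0,\quad|\vartheta|<\pi/2.\]
By \eqref{B}, $\chi_j$ maps this rectangle conformally into $C\cap\{|\Re z-x_j|<b_j/(2\ell)\}$. The horizontal sides go into the rays at $x_j$, and the segment $\sigma=0$, $\vartheta>0$ goes onto $\Gamma_j$. The harmonic function $v\circ\chi_j-\vartheta$ is bounded by $\pi$ and vanishes on the horizontal sides. Reflection and the interior gradient estimate give $|(\varphi\circ\chi_j)'|\le M$ on $\sigma=0$. Hence $|\Re\varphi-d_j|\le M_1$ on $\Gamma_j$, with $M_1=M_1(\ell)$. Since $\varphi(U)$ is the part of the upper half of $S$ between the crosscuts $\varphi(\Gamma_0)$ and $\varphi(\Gamma_n)$,
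\begin{equation}\label{rect}
(M_1,d_n-M_1)\times(0,\tfrac\pi2)\subset\varphi(U)\subset(-M_1,d_n+M_1)\times(0,\tfrac\pi2).
\end{equation}

\emph{Step 2: The lower bound.} Fix $j$, and put $\beta=b_{j-1}/\alpha_j$, $\beta'=b_j/\alpha_j$ and $\kappa=\tanh\frac{\pi\beta}2\tanh\frac{\pi\beta'}2$. The function
\[\zeta(z)=-i\coth\frac{\pi\beta}2\,\tan\frac{\pi(z-x_{j-1})}{2\alpha_j}\]
maps $Q_j$ onto the fourth quadrant, $\Gamma_{j-1}$ onto $(0,1)$ and $\Gamma_j$ onto $(1/\kappa,+\infty)$. Thus $\varphi_j=\frac{i\pi}{2\mathcal K}F(\zeta,\kappa)$ maps $Q_j$ onto $(0,L_j)\times(0,\pi/2)$, with $\Gamma_{j-1}$ and $\Gamma_j$ going to the vertical sides. The function $v_j=\Im\varphi_j$ equals $0$ on the base of $Q_j$, and it equals $\pi/2$ on the two rays and at infinity.

Let $u$ be locally Lipschitz in $Q_j$, with $E_j(u)<+\infty$ and with the same limits as $v_j$ on the base and the rays. Then
\begin{equation}\label{pyth}
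E_j(u)=\frac\pi2L_j+E_j(u-v_j).
\end{equation}
Indeed, in the coordinate $\varphi_j=s+it$ the cross term is $2\iint\partial_t(u-t)\,dt\,ds=0$. Take $u=v$. As $\sum_jE_j(v)$ is the area of $\varphi(U)$, \eqref{rect} yields
\begin{equation}\label{low}
d_n\ge\sum_{j=1}^nL_j+\frac2\pi\sum_{j=1}^nE_j(v-v_j)-2M_1.
\end{equation}

\emph{Step 3: The jumps across the segments $\Gamma_j$.} Differentiating $F(\zeta,\kappa)$ shows that the derivative of $v_j(x_{j-1}+ib_{j-1}\eta)$ with respect to $\eta\in(0,1)$ is a constant multiple of
\[\big[(\cosh\pi\beta-\cosh\pi\beta\eta)(\cosh\pi\beta'+\cosh\pi\beta\eta)\big]^{-1/2}.\]
Put $P=\beta^2$, $P'=\beta'^2$ and
\[G(P,\eta)=\frac{\cosh\pi\beta-\cosh\pi\beta\eta}{\beta^2(1-\eta^2)}=\sum_{\nu\ge1}\frac{\pi^{2\nu}P^{\nu-1}}{(2\nu)!}(1+\eta^2+\dots+\eta^{2\nu-2}).\]
Then $v_j(x_{j-1}+ib_{j-1}\sin\vartheta)=\Psi(\vartheta;P,P')$, where
\[\Psi(\vartheta;P,P')=c(P,P')\int_0^\vartheta\frac{du}{\sqrt{G(P,\sin u)\,(\cosh\pi\beta'+\cosh(\pi\beta\sin u))}}\]
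and $c(P,P')$ is determined by $\Psi(\pi/2;P,P')=\pi/2$. By symmetry, $v_j(x_j+ib_j\sin\vartheta)=\Psi(\vartheta;P',P)$. The expression under the square root is an entire function of $(u,P,P')$, and it is positive for real $u$ and $P,P'\ge0$. So $\Psi$ is smooth on $[0,\pi/2]\times[0,\ell^2]^2$. The jump $v_j-v_{j+1}$ at $x_j+ib_j\sin\vartheta$ is
\[\Delta_j(\vartheta)=\Psi\Big(\vartheta;\frac{b_j^2}{\alpha_j^2},\frac{b_{j-1}^2}{\alpha_j^2}\Big)-\Psi\Big(\vartheta;\frac{b_j^2}{\alpha_{j+1}^2},\frac{b_{j+1}^2}{\alpha_{j+1}^2}\Big).\]
It vanishes at $0$ and $\pi/2$, and $|\Delta_j|+|\Delta_j'|\le M\varepsilon_j$.

\smallskip
\emph{Step 4: The upper bound.} For $1\le j<n$ define $e_j$ on $Q_{j+1}$ by
\[e_j(\chi_j(\sigma+i\vartheta))=(1-\sigma/\sigma_0)\Delta_j(\vartheta),\qquad0<\sigma<\sigma_0,\quad0<\vartheta<\pi/2,\]
and $e_j=0$ elsewhere. It vanishes on the base, on the rays and on $\Gamma_{j+1}$. By conformal invariance, $E_{j+1}(e_j)\le M\varepsilon_j^2$. Let $u=v_1$ on $Q_1$ and $u=v_{j+1}+e_j$ on $Q_{j+1}$. The pieces agree on each $\Gamma_j$, so $u$ is locally Lipschitz in $U$. It tends to $0$ on the real axis and to $\pi/2$ on the rays and at infinity.

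By \eqref{rect}, $u\circ g$ passes from $0$ to $\pi/2$ along each segment $\{s\}\times(0,\pi/2)$ with $M_1<s<d_n-M_1$. The Cauchy--Schwarz inequality on these segments and \eqref{pyth} give
\[\frac\pi2(d_n-2M_1)\le\iint_U|\nabla u|^2\le\frac\pi2\sum_{j=1}^nL_j+MV_n.\]

\emph{Step 5: Equal heights.} On $\Gamma_j$ we have $\Delta_j=(v-v_{j+1})-(v-v_j)$. Pull these two differences back by $\chi_j$ to $(0,\sigma_0)\times(0,\pi/2)$ and $(-\sigma_0,0)\times(0,\pi/2)$, respectively. Both vanish on $\vartheta=0$, so the Poincar\'e and trace inequalities give
\[\|\Delta_j\|_{L^2(0,\pi/2)}^2\le M\big(E_j(v-v_j)+E_{j+1}(v-v_{j+1})\big).\]
By \eqref{low}, it suffices to prove that $\varepsilon_j\le M\|\Delta_j\|_{L^2}$.

Let $b$ be the common height, $P_j=b^2/\alpha_j^2$ and $\Phi(\vartheta;P)=\Psi(\vartheta;P,P)$. Then $\Delta_j=\Phi(\cdot;P_j)-\Phi(\cdot;P_{j+1})$ and $\varepsilon_j=2|P_j-P_{j+1}|$. The formula for $\Psi$ gives
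\[\left(\frac{\Phi_\vartheta(\pi/2;P)}{\Phi_\vartheta(0;P)}\right)^2=\frac{\tanh(\pi\sqrt P)}{\pi\sqrt P},\]
and this function has a negative derivative on $[0,\ell^2]$, including at $0$. Hence the functions $\Phi(\cdot;P)$ are pairwise distinct, and $\partial_P\Phi(\cdot;P)$ is never the zero function. The difference quotient $(\Phi(\cdot;P)-\Phi(\cdot;\tilde P))/(P-\tilde P)$ therefore extends to a continuous, nowhere vanishing map of $[0,\ell^2]^2$ into $L^2$. By compactness its norm has a positive lower bound, as required.
\end{proof}

\begin{lemma}\label{series}
Let $B_n=d_{n-1}+\log(\alpha_n/b_{n-1})$. For $p>1$, $f\in H^p(\mathbb D)$ if and only if $\sum_n\alpha_n^pe^{-B_n}<+\infty$. Moreover,
\[\h(C)=\liminf_{n\to+\infty}\frac{B_n}{\log(1+\alpha_n)}.\]
\end{lemma}

\begin{proof}
By \eqref{pax}, the first claim follows once we show that
\[I_n=\int_{x_{n-1}}^{x_n}\delta(x)^{p-1}e^{-d_C(0,x)}\,dx\]
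is comparable to $\alpha_n^pe^{-B_n}$, with constants depending only on $p$ and $\ell$. Write $\alpha=\alpha_n$, $b=b_{n-1}$ and $x=x_{n-1}+t$. We have $\delta(x)\le b+t$, so $d_C(0,x)\ge d_{n-1}+\log(1+t/b)$ by \eqref{dens}. Thus
\[I_n\le be^{-d_{n-1}}\int_0^\alpha(b+t)^{p-2}\,dt\le\frac{(1+\ell)^{p-1}}{p-1}\,\alpha^pe^{-B_n}.\]

For the reverse bound put $t_0=b/(4\ell)\le\alpha/4$. By \eqref{B}, $\delta(x_{n-1})\ge b/\ell$, so \eqref{dens} gives $d_C(x_{n-1},x_{n-1}+t_0)\le1$. The strip $x_{n-1}<\Re z<x_n$ lies in $C$ and has density $\pi/(\alpha\sin(\pi t/\alpha))$. Hence, for $\alpha/4\le t\le\alpha/2$,
\[d_C(0,x)\le d_{n-1}+1+\log\cot\frac{\pi t_0}{2\alpha}\le B_n+M.\]
Since $\delta(x)\ge\alpha/4$ there, the lower bound for $I_n$ follows.

Let $h^*$ be the lower limit in the statement. By \eqref{B}, the numbers $L_j$ have a positive lower bound, so $\liminf B_n/n>0$ by Lemma \ref{cells}. Also
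\[d_{n-1}\ge k(x_{n-1})\ge\log\frac{\delta(x_{n-1})}{\delta(0)}\ge\log\frac{b_{n-1}}{\ell\delta(0)}.\]
So $B_n-\log\alpha_n$ is bounded below, and $h^*\ge1$. If $1<p<h^*$, the terms of the series are eventually at most $e^{-\eta B_n}$ for some $\eta>0$, and the series converges. If $p>h^*$, the terms are unbounded. Since $\h(C)\ge1$ by Theorem \ref{main}, we conclude that $\h(C)=h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Lemma \ref{cells} gives $A_n-M\le B_n\le A_n+c_2V_n+M$. For equal heights it also gives $B_n\ge A_n+c_1V_n-M$, because $V_n-V_{n-1}\le M$. As $A_n\to+\infty$, additive constants do not affect the lower limits. All three assertions now follow from Lemma \ref{series}.
\end{proof}

\section{Consequent results}\label{cons}

\begin{proof}[Proof of Corollary \ref{bdd}]
For $t\ge0$, $\delta(t)$ is comparable to $1+\min_n|t-x_n|$. Hence $k(x_n)$ is comparable to $s_n=\sum_{j=1}^n\log(1+\alpha_j)$, and $\Lambda(C)=+\infty$ implies $s_n/\log x_n\to+\infty$. Conversely, there is $c>0$ such that, for $x_{n-1}\le x\le x_n$,
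\[k(x)\ge cs_{n-1}\ge c\,(s_n-\log(1+x_n)).\]
So $s_n/\log x_n\to+\infty$ implies $\Lambda(C)=+\infty$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Condition \eqref{B} holds, and \eqref{mu} gives $L_j=2\log\alpha_j+O(1)$. Thus
\[A_n=2\sum_{j=1}^{n-1}\log\alpha_j+\log(1+\alpha_n)+O(n).\]
By hypothesis $n=o(A_n)$. So the error term is negligible and $V_n=o(A_n)$, and \eqref{formula} gives the first assertion. If $b_n=1$ and $\sum\alpha_n^{-2}<+\infty$, then $V_n$ is bounded, and $L_j=2\log(4\alpha_j/\pi)+O(\alpha_j^{-2})$ by \eqref{mu}. The second assertion follows from Theorem \ref{exact}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{double}]
Here $\sum_{j<n}\log\alpha_j=q^n/(q-1)+O(n)$, so Corollary \ref{large} gives $\h(C)=1+2/(q-1)$. If $\alpha_n=ce^{q^n}$ and $p=\h(C)$, the $n$th term of the series in that corollary is a constant multiple of $(\pi/(4c))^{2n}$.
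\end{proof}

\begin{example}\label{height}
Let $b_n=b$ for all $n$. Take $\alpha_n=e^n$ when $n$ is a power of $2$, and $\alpha_n=2$ otherwise. Then $V_n=O(\log n)$, and along the powers of $2$,
\[A_n=n\,\mu\big(\tanh^2(\pi b/4)\big)+3n+O(\log n).\]
The other indices do not affect the lower limit in \eqref{formula}, so
\[\h(C)=3+\mu\big(\tanh^2(\pi b/4)\big).\]
Thus the reduction to unit heights made in \cite{Kar22} preserves the finiteness of the Hardy number, which is all that \eqref{old} requires, but not its value.
\end{example}

\begin{example}\label{osc}
Modify Example \ref{height} by taking $\alpha_n=3$ for odd $n>1$. The right side of \eqref{formula} is still finite. Now $\liminf V_n/n>0$, while $\log(1+\alpha_n)\le n+1$. By Theorem \ref{exact}(b), $\h(C)$ is strictly larger than the right side of \eqref{formula}.
\end{example}

We finish with the sharpness of \eqref{bounds}. The construction alternates sector-like pieces, as in \cite{KarR}, with narrow openings at the scales $e^{j^2}$, like those in the circular slit domain of \cite{KarB}.

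\begin{proof}[Proof of Theorem \ref{sharp}]
If $\Lambda=1$, take $x_n=n$ and $b_n=1+n^2$. Then $\delta(t)\ge|t|-\sqrt{|t|}$, so $\Lambda(D)=1$, and $\h(D)=1$ by Theorem \ref{main}.

Let $\Lambda>1$ and $\beta=\arcsin(1/\Lambda)$. Write $h=\theta\pi/(2\beta)+(1-\theta)\Lambda$ with $0\le\theta\le1$. For $j\ge1$ put
\[R_j=\lfloor e^{j^2}\rfloor,\qquad T_j=R_je^{2\theta j}<R_{j+1},\qquad\eta_j=e^{-(1-\theta)(\Lambda-1)j}.\]
Let $D$ be the comb with rays of height $1$ at $0$, of height $\eta_jR_j$ at $\pm R_j$, and of height $n\tan\beta$ at $\pm n$ for each integer $n\in(R_j,T_j]$. We claim that, on $X_j=[R_j/2,R_{j+1}/2]$,
\begin{equation}\label{claim}
\int_{X_j}\lambda_D(x)\,dx=2jh+o(j),\qquad\int_{X_j}\frac{dx}{\delta(x)}=2j\Lambda+o(j).
\end{equation}
For large $j$, consider the following three disjoint subintervals of $X_j$, some of which may be empty:
\[I_j=[R_j-R_j/j,\,R_j+R_j/j],\quad I_j'=[jR_j,\,T_j/j],\quad I_j''=[jT_j,\,R_{j+1}/j].\]
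Every ray other than the two at $R_j$ is at distance at least $cx$ from $x\in X_j$, where $c=c(\beta)>0$. Hence $\delta(x)\ge\min(cx,|x-R_j|)$. By \eqref{dens}, the rest of $X_j$ contributes $O(\log j)$ to both integrals.

If $x\in I_j'$ and $j\to+\infty$, the domains $D/x$ converge to the sector $|\arg z|<\beta$ in the sense of kernels with respect to $1$. So $x\lambda_D(x)\to\pi/(2\beta)$ and $x/\delta(x)\to\Lambda$, uniformly on $I_j'$. Also $\int_{I_j'}dx/x=2\theta j+O(\log j)$.

For $x\in I_j''$ the limit is the right half-plane. So $x\lambda_D(x)\to1$ and $x/\delta(x)\to1$ uniformly, while $\int_{I_j''}dx/x=2(1-\theta)j+O(\log j)$.

If $\theta=1$, then $I_j$ contributes $O(1)$ to both integrals. If $\theta<1$, then for large $j$ and $x\in I_j$ we have $\delta(x)=|x-R_j-i\eta_jR_j|=o(R_j)$, and
\[\int_{I_j}\frac{dx}{\delta(x)}=2\arcsinh\frac1{j\eta_j}=2(1-\theta)(\Lambda-1)j+O(\log j).\]
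Every kernel limit of $(D-x)/\delta(x)$ with respect to $0$ is then a half-plane or the complement of one symmetric pair of vertical rays. Its boundary is at distance $1$ from $0$, and its density at $0$ equals $1$, as computed after \eqref{dens}. Hence $\lambda_D\delta\to1$ uniformly on $I_j$.

Adding the three contributions proves \eqref{claim}. Summation gives $d_D(0,R_j/2)\sim hj^2$ and $k(R_j/2)\sim\Lambda j^2$. Both $d_D(0,x)$ and $k(x)$ are even in $x$ and increasing in $|x|$, and $\log R_{j+1}\sim\log R_j\sim j^2$. Therefore $\Lambda(D)=\Lambda$, and $\h(D)=h$ by \eqref{hax}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AVV} G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen, \emph{Conformal Invariants, Inequalities, and Quasiconformal Maps}, Wiley, New York, 1997.
\bibitem{BGP} A. Baernstein, D. Girela and J. \'A. Pel\'aez, \emph{Univalent functions, Hardy spaces and spaces of Dirichlet type}, Illinois J. Math. \textbf{48} (2004), 837--859.
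\bibitem{Bea} A. F. Beardon and D. Minda, \emph{The hyperbolic metric and geometric function theory}, in: Quasiconformal Mappings and their Applications, 2007, 9--56.
\bibitem{Bou} M. Boudabra and G. Markowsky, \emph{On the finiteness of moments of the exit time of planar Brownian motion from comb domains}, Ann. Fenn. Math. \textbf{46} (2021), 527--536.
\bibitem{Bur} D. L. Burkholder, \emph{Exit times of Brownian motion, harmonic majorization, and Hardy spaces}, Adv. Math. \textbf{26} (1977), 182--205.
\bibitem{Ess} M. Ess\'en, \emph{On analytic functions which are in $H^p$ for some positive $p$}, Ark. Mat. \textbf{19} (1981), 43--51.
\bibitem{Fei} M. Feiszli, \emph{Extremal distance, hyperbolic distance, and convex hulls over domains with smooth boundary}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 195--214.
\bibitem{Han1} L. J. Hansen, \emph{Hardy classes and ranges of functions}, Michigan Math. J. \textbf{17} (1970), 235--248.
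\bibitem{Han2} L. J. Hansen, \emph{The Hardy class of a spiral-like function}, Michigan Math. J. \textbf{18} (1971), 279--282.
\bibitem{HS} W. Hengartner and G. Schober, \emph{On schlicht mappings to domains convex in one direction}, Comment. Math. Helv. \textbf{45} (1970), 303--314.
\bibitem{Jen} J. A. Jenkins, \emph{On comb domains}, Proc. Amer. Math. Soc. \textbf{124} (1996), 187--191.
\bibitem{Kar20} C. Karafyllia, \emph{On the Hardy number of a domain in terms of harmonic measure and hyperbolic distance}, Ark. Mat. \textbf{58} (2020), 307--331.
\bibitem{Kar22} C. Karafyllia, \emph{On the Hardy number of comb domains}, Ann. Fenn. Math. \textbf{47} (2022), 587--601; arXiv:2101.10477.
\bibitem{KarR} C. Karafyllia, \emph{The range of Hardy number on comb domains}, arXiv:2106.01783.
\bibitem{KarB} C. Karafyllia, \emph{Hardy number and blow-down limits}, arXiv:2612.07107.
\bibitem{Kim} Y. C. Kim and T. Sugawa, \emph{Hardy spaces and unbounded quasidisks}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 291--300.
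\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.
\bibitem{RW} B. Rodin and S. E. Warschawski, \emph{Extremal length and the boundary behavior of conformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{2} (1976), 467--500.
\end{thebibliography}
\end{document}
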